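\documentclass[pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\TT}{\mathbb T}
\begin{document}

\title{Heat spreading in the Fermi-Pasta-Ulam-$\beta$ system with next-nearest-neighbor coupling: The crossover time of the central peak}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equilibrium heat correlation function of the one-dimensional Fermi-Pasta-Ulam-$\beta$ lattice with next-nearest-neighbor coupling $1/4$, whose phonon band has a quartic edge. Simulations show a slowly decaying central peak that is altered by a weak nonlinearity, and suggest a critical value of $\beta$. We prove, for the infinite deterministic chain at small $\ve=\beta T$, that the peak is controlled by $g=3\ve t^{3/4}/\sqrt2$. Its profile is a squared Pearcey integral, plus an explicit nonzero correction of order $g^2$, plus a remainder $O(g^3)$. The crossover time therefore scales exactly as $\ve^{-4/3}$, far below the kinetic time $\ve^{-2}$, and no small positive $\beta$ is a threshold. The profile as a whole stays ballistic for $t\ll\ve^{-3/2}$. The momentum correlation at the zone boundary is damped on the same time scale as the peak, with a constant given by elliptic integrals, while the sound peaks stay harmonic for $t\ll\ve^{-2}$.
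\end{abstract}
\maketitle

\section{Introduction}
Heat conduction in one-dimensional lattices that conserve momentum is believed to be anomalous, but most of the evidence is numerical or rests on uncontrolled approximations~\cite{LLP,Dhar}. The main theories include the mode cascade picture~\cite{Cascade}, L\'evy walks~\cite{Levy}, and nonlinear fluctuating hydrodynamics~\cite{vB,Spohn}. At weak nonlinearity there is also the phonon Boltzmann equation. For the Fermi-Pasta-Ulam-$\beta$ (FPU-$\beta$) chain, anomalous transport has been proved with that equation as the starting point~\cite{LS08,MM}.

A convenient probe is the space-time correlation function of heat in equilibrium~\cite{Zhao}. Xiong~\cite{Xiong} simulated it for the FPU-$\beta$ chain with a next-nearest-neighbor (NNN) coupling that flattens the phonon band at the zone boundary. The harmonic chain then has a central peak decaying as $t^{-1/2}$. The simulations show that nonlinearity destroys ballistic scaling first at this peak. They give a critical value $\beta_c\simeq0.02$ at temperature $T=0.5$, tentatively linked to a stochasticity threshold, and a nonmonotonic decay exponent at larger $\beta$. Grava, Kriecherbauer, Mazzuca and McLaughlin~\cite{GKMM} later proved that the harmonic peak is a squared Pearcey integral. They also observed numerically that such peaks survive a small nonlinearity over the accessible times.

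The closest rigorous results on the nonlinear dynamics concern nearest-neighbor chains. In the thermodynamic limit, packets of modes and Toda integrals are nearly conserved for times up to about $1/T$~\cite{MBC,GMMP,Survey}. For random-phase data, Vassilev and Wu~\cite{VW} obtained the first kinetic correction to the spectrum for times below $\beta^{-4/3}$ by an arbitrarily small power. There the exponent marks the reach of the method, since relaxation is expected at the kinetic time $\beta^{-2}$.

To our knowledge, it has remained open how long the central peak survives and what first changes it. We answer both questions for the infinite Hamiltonian chain at small $\ve=\beta T$. Our main result, Theorem~\ref{peak}, shows that the peak keeps its Pearcey shape for $t\ll\ve^{-4/3}$ and leaves it at $t\asymp\ve^{-4/3}$. It also gives the leading correction. No noise, ergodicity or closure assumption is used.

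The paper is organized as follows. Section II introduces the model and its dispersion relation, and Sec.~III develops the method. Section IV contains the results on heat. Section V discusses the momentum correlation and the meaning of $\beta_c$, and Sec.~VI concludes.

\section{Model}
Let $p_m$ be the momentum of particle $m\in\mathbb Z$, and $r_m$ the stretch of the bond from $m$ to $m+1$. The Hamiltonian is
\begin{equation}
H=\sum_m\Big[\frac{p_m^2}{2}+V(r_m)+\lambda V(r_m+r_{m+1})\Big],\qquad
V(r)=\frac{r^2}{2}+\frac{\beta r^4}{4},\qquad\lambda=\frac14 .
\end{equation}
Brackets denote the Gibbs average at temperature $T$ and zero pressure. Rescaling by $\sqrt T$ sets $T=1$ and replaces $\beta$ by $\ve=\beta T$. We use the equilibrium dynamics of the infinite chain~\cite{LLL}. All we need is that it solves the equations of motion and preserves the Gibbs measure. The evolution $U_t$ of observables then preserves $\langle F,G\rangle=\langle F\bar G\rangle$. Throughout, $\ve$ is small, and the constants in $\lesssim$ and $O(\cdot)$ do not depend on $\ve$ or $t$.

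As usual for renormalized waves~\cite{GLC}, our reference is the harmonic chain with the mean spring constants
\[
a_1=1+3\ve\langle r_0^2\rangle,\qquad a_2=\lambda\big[1+3\ve\langle(r_0+r_1)^2\rangle\big].
\]
Both frequency branches are described by one smooth odd function on $\TT=\mathbb R/4\pi\mathbb Z$,
\begin{equation}
w(q)=2\sin(q/2)\,\theta(q),\qquad\theta(q)=\sqrt{a_1+4a_2\cos^2(q/2)},
\end{equation}
which obeys $w(q+2\pi)=-w(q)$. At $\ve=0$,
\begin{equation}\label{vel}
w^2=4-4\cos^4(q/2),\qquad v=w'=\frac{2\cos^3(q/2)}{\sqrt{1+\cos^2(q/2)}} .
\end{equation}
Thus $v(q)=v(q')$ only for $q'=\pm q$. The only zeros of $w''$ are simple ones at the \emph{acoustic points} $0,2\pi$ and double ones at the \emph{edges} $\pm\pi$. For small $\ve$ we have the expansion, which may be differentiated,
\begin{equation}\label{edge}
w(\pi+k)=w(\pi)-k^4/16+O(\ve k^2+k^6),\qquad w(\pi)=2+O(\ve).
\end{equation}

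Unless a measure is written out, wave numbers are integrated over $\TT$ with weight $dq/2\pi$. Define the normal modes $\alpha(q)=\overline{\alpha(-q)}$ by
\[
p_m=\frac1{\sqrt2}\int\alpha(q)e^{iqm},\qquad
r_m=\frac1{\sqrt2}\int\frac{\alpha(q)}{\theta(q)}e^{iq(m+1/2)} .
\]
In the reference chain $\alpha$ is unit white noise and $\dot\alpha=iw\alpha$. The cubic force contributes to $\dot\alpha(q)$ the quantity $\ve$ times
\begin{equation}\label{vertex}
iw(q)\int'\Gamma(-q,q_1,q_2,q_3)\,\alpha(q_1)\alpha(q_2)\alpha(q_3),\qquad
\Gamma(q_1,\dots,q_4)=\frac{e^{i\sum q_j/2}+4\prod\cos(q_j/2)}{4\prod\theta(q_j)} .
\end{equation}
The prime inserts $2\pi\delta$ of the sum of the arguments of $\Gamma$, modulo $2\pi$. On that surface $\Gamma$ is real. It equals $1/4+O(\ve)$ when two arguments are $\pi$ and two are $-\pi$.

\section{Method}
\subsection{Correlation functions and Wick polynomials}
At zero pressure the heat mode of the labeled chain is the site energy~\cite{Spohn},
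\[
e_m=\tfrac12p_m^2+\tfrac12[V(r_{m-1})+V(r_m)]+\lambda V(r_{m-1}+r_m).
\]
We study
\[
\rho_Q(m,t)=\langle e_m(t)e_0(0)\rangle-\langle e_0\rangle^2,\qquad\rho_p(m,t)=\langle p_m(t)p_0(0)\rangle .
\]
Reference~\cite{Xiong} uses fixed spatial bins and another normalization. We use particle labels, as in Refs.~\cite{Spohn,GKMM}.

Put $\check u(\kappa)=\sum u_me^{i\kappa m}$. The time correlation of $\sum u_me_m$ is $\int_{-\pi}^\pi|\check u|^2\hat\rho_Q(\kappa,t)\,d\kappa/2\pi$, where $\hat\rho_Q$ is the spatial Fourier transform. The same holds for $\rho_p$. A bound valid for all $u\in\ell^2$ is therefore a bound on $\hat\rho$ at almost every $\kappa$, and pointwise statements are meant in this sense. In particular $|\hat\rho|\lesssim1$.

Let $z$ collect all $r_m$ and $p_m$, and let $\mathcal K(\zeta)=\ln\langle e^{\zeta\cdot z}\rangle$. The Wick map of the Gibbs measure~\cite{LM} is the linear map on polynomials defined by the power series identity $\cW e^{\zeta\cdot z}=e^{\zeta\cdot z-\mathcal K(\zeta)}$.

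Our polynomials have square-summable coefficients and no constant term. A homogeneous one is $F=\int F(q_1,\dots,q_n)\prod\alpha(q_j)$ with a symmetric kernel. We set $(F,G)=n!\int F\bar G$ and $\|F\|^2=(F,F)$, with different degrees orthogonal. We need four operators:
\begin{itemize}
\item $\cL_0$ multiplies the kernel by $i\sum w(q_j)$, so $e^{t\cL_0}$ is unitary.
\item $\cL_+$ is the derivation that replaces one factor $\alpha(q)$ by \eqref{vertex}.
\item $\cL_\times$ and $\cL_-$ also contract, respectively, one and two of the three new factors with other factors of $F$.
\end{itemize}
Thus $\cL_\times$ replaces a pair $\alpha(q)\alpha(q')$ by $3i[w(q)+w(q')]\int'\Gamma(-q,-q',q_1,q_2)\alpha(q_1)\alpha(q_2)$. Below, $C_n$ denotes constants of the form $e^{Cn^2}$.

\begin{lemma}\label{wick}
For $F,G$ of degree at most $n$,
\[
\|\cW F\|_{L^2}\le C_n\|F\|,\qquad|\langle\cW F,\cW G\rangle-(F,G)|\le C_n\ve\|F\|\|G\| .
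\]
Moreover $\frac d{dt}U_t\cW F=U_t\cW\cL F$, where
\[
\cL=\cL_0+\ve(\cL_++\cL_\times+\cL_-)+\ve^2\mathcal R .
\]
Each operator on the right has norm at most $C_n$ on these polynomials and raises the degree by at most two.
\end{lemma}

\begin{proof}
The stretches form a Markov chain with transfer kernel $\exp[-V(r)/2-\lambda V(r+r')-V(r')/2]$. This kernel is positive, symmetric, Hilbert--Schmidt and continuous in $\ve\in[0,1]$, so its spectral gap is uniform. The marginals have uniformly Gaussian tails, by convexity. Hence a joint cumulant of $n$ local monomials of degree at most four is bounded by $C_ne^{-cd}$, where $d$ is the largest gap between their positions. Its absolute sum over all positions but one is then at most $C_n$.

Differentiating in $\ve$ inserts one more quartic monomial, summed over its position. In the same norm, each cumulant therefore differs from its value in the Gaussian reference chain by at most $C_n\ve$.

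The generating function of $\langle\cW F,\cW G\rangle$ is $\exp[\mathcal K(\zeta+\zeta')-\mathcal K(\zeta)-\mathcal K(\zeta')]$. It gives a sum of products of cumulants, each of which contains variables from both $F$ and $G$. By Schur's test each cumulant acts as a bounded operator on $\ell^2$. This proves the first two bounds.

Write the equations of motion as $\dot z=b(z)$, and let $Z$ be Gibbs distributed. Since $\cW^{-1}G(z)=\langle G(z+Z)\rangle$, conjugating the Liouvillian by $\cW$ gives
\[
\cL e^{\zeta\cdot z}=e^{\zeta\cdot z}\,\zeta\cdot\big\langle b(z+Z)e^{\zeta\cdot Z-\mathcal K(\zeta)}\big\rangle .
\]
The coefficient of $z^j\zeta^{k+1}$ is the joint cumulant of $b^{(j)}(Z)$ with $k$ fields, divided by $j!k!$. The terms with $j=0$ vanish by stationarity. Every other term has $1\le j\le3$ factors and $k+1$ derivatives, so Schur's test applies again.

The term $(j,k)=(1,0)$ is $\cL_0$. The rest come from the cubic force and carry a factor $\ve$. Replacing their cumulants by Gaussian values costs $C_n\ve^2$ and leaves only $(3,0)$, $(2,1)$ and $(1,2)$. These are $\cL_+$, $\cL_\times$ and $\cL_-$. The evolution identity extends from local polynomials by density.
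\end{proof}

\subsection{Counting resonances}
Let $E_K(q)=w(q)+w(K-q)$, and let $|K|$ be the distance from $K$ to $0$ in $\TT$.

\begin{lemma}\label{res}
Let $\eta\ge\ve^{4/3}$ in (a) and (b), and $\eta>0$ in (c). Uniformly in $K$ and $y$:

(a) The set of $(q_1,q_2)$ with $|w(q_1)+w(q_2)+w(K-q_1-q_2)-y|\le\eta$ has measure $\lesssim\eta^{1/2}$.

(b) On $q_1+\dots+q_4\in2\pi\mathbb Z$, the set $|\sum w(q_j)|\le\eta$ has measure $\lesssim\eta^{3/4}$. For small $\eta$, the part of it where some $q_j$ is farther than $R\eta^{1/4}$ from both edges has measure $\lesssim R^{-1/4}\eta^{3/4}+\eta^{13/16}|\ln\eta|$.

(c) The set $|E_K(q)-y|\le\eta$ has measure $\lesssim(\eta/|K|)^{1/4}$.
\end{lemma}

\begin{proof}
We use van der Corput's estimates~\cite{Stein}. If $|\phi^{(j)}|\ge c$ on an interval, then $|\phi-y|\le\eta$ on a set of measure $\lesssim(\eta/c)^{1/j}$. Also, $\int e^{is\phi}$ with a smooth amplitude is $\lesssim(cs)^{-1/j}$, provided $\phi'$ is monotone if $j=1$. Lower bounds on derivatives at $\ve=0$ persist for small $\ve$.

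(a) By compactness it suffices to work near a fixed triple of wave numbers. If the three velocities are not all equal, a first derivative is bounded below and the measure is $O(\eta)$. Otherwise two of the wave numbers coincide, say at $q^*$. Write $q_{1,2}=q^*+P\pm A$. The phase is then $\phi(A)+h(P)$, with
\[
\phi=w(q^*+P+A)+w(q^*+P-A)-2w(q^*+P),\qquad h=2w(q^*+P)+w(K-2q^*-2P)-y .
\]
If $w''(q^*)\ne0$, the measure in $A$ is $\lesssim\eta^{1/2}$. At an acoustic point $|\phi''|\gtrsim|P|$, so the measure in $A$ is $\lesssim(\eta/|P|)^{1/2}$, which is integrable in $P$.

It remains to treat three wave numbers at the edges. There $|\phi''''|\gtrsim1$, so the region $|P|\le\eta^{1/4}$ contributes $O(\eta^{1/2})$. For $|P|>\eta^{1/4}$ we have $\ve\ll P^2$, and \eqref{edge} gives $|\phi''|\asymp P^2+A^2$. Since $\phi(0)=\phi'(0)=0$, it follows that $|\phi'|\gtrsim|P||\phi|^{1/2}$. The measure in $A$ is therefore
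\begin{equation}\label{Ameas}
\lesssim\eta\,|P|^{-1}(\eta+|h(P)|)^{-1/2}.
\end{equation}
Now $h''''$ is close to $(2\pm16)w''''(q^*)\ne0$, so $\int(\eta+|h|)^{-1/2}dP\lesssim\eta^{-1/4}$. The total is $O(\eta^{1/2})$.

(b) Majorize the indicator function by a Fej\'er kernel, and write the constraint as $\sum_me^{im\sum q_j}$. The measure is then $\lesssim\eta\int_0^{1/\eta}\|G_s\|_{\ell^4}^4\,ds$, where $G_s(m)=\int e^{imq+isw(q)}$.

Cut $\TT$ smoothly into pieces at dyadic distance $d$ from the zeros of $w''$. On each piece use
\[
\|G\|_4^2\le\|G\|_\infty\|G\|_2,\qquad\|G\|_2^2\lesssim d,\qquad\|G\|_\infty\lesssim\min\{d,(s\inf|w''|)^{-1/2}\}.
\]
A piece near an edge with $d\gtrsim s^{-1/4}$ gives $\|G\|_4\lesssim(sd)^{-1/4}$. The remaining core around the edge gives $s^{-3/16}$. All other pieces together give $s^{-1/4}\ln(2+s)$. Hence $\|G_s\|_4\lesssim s^{-3/16}$, which proves the first claim. For the second, use H\"older's inequality with one of the four factors bounded by $(sR\eta^{1/4})^{-1/4}+s^{-1/4}\ln(2+s)$.

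(c) For $K\in[-2\pi,2\pi]$, the family $E_K/K$ extends smoothly to $K=0$, where it equals $v$. At every point one of $v',v'',v'''$ is nonzero. For $K\ne0$ in $\TT$, the derivative $E_K'$ vanishes only where $K=2q$, and $q$ is then not acoustic. So $E_K''=2w''(q)$ or $E_K''''=2w''''(q)$ is nonzero. Compactness finishes the proof.
\end{proof}

The edge case of (a) applies verbatim to the functions $\pm k^4/4$ on the whole line, for every $\eta>0$. We use this in Sec.~IV\,C.

\subsection{Integration in time}
Put $t_*=\ve^{-4/3}$ and $\delta=s'-s$, and define
\[
Y_s=U_s\cW e^{-s\cL_0},\qquad X_{s,s'}=\int_s^{s'}e^{\tau\cL_0}(\cL-\cL_0)e^{-\tau\cL_0}\,d\tau .
\]
By Lemma~\ref{wick},
\begin{equation}\label{duhamel}
(Y_{s'}-Y_s)F=\int_s^{s'}Y_\tau\,dX_{s,\tau}F .
\end{equation}
Let $X^+$, $X^\times$ and $X^-$ be the parts of $X$ that come from $\ve\cL_+$, $\ve\cL_\times$ and $\ve\cL_-$.

For $\check u$ supported in $|\kappa|\le\kappa_0\ll1$, extended by zero to $\TT$, define
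\[
f_u=\tfrac12\int\check u(q+q')\,\alpha(q)\alpha(q'),\qquad\|f_u\|=\|u\| .
\]

\begin{lemma}\label{X}
For $0\le\delta\le t_*$ and $F$ of degree at most $n$, we have $\|X_{s,s'}F\|\le C_n\ve\delta^{3/4}\|F\|$. For $F=e^{t\cL_0}f_u$ with any $t$,
\[
\|X^+_{s,s'}F\|\lesssim\ve\delta^{5/8}\|u\|,\qquad\|X^\times_{s,s'}F\|\lesssim\ve(\kappa_0\delta)^{3/4}\|u\|,\qquad X^-_{s,s'}F=0 .
\]
\end{lemma}

\begin{proof}
The remainder $\mathcal R$ contributes $C_n\ve^2\delta$, which is small enough. For $\delta\le1$, the bounds on $X$ and $X^+$ follow from Lemma~\ref{wick}. Factors not touched by the vertex drop out of the conjugation, so it suffices to estimate one vertex.

In $X^+$ the time integral is at most $\min(\delta,2/|\Delta|)$, where $\Delta=w(q_1)+w(q_2)+w(q_3)-w(q)$. Summing Lemma~\ref{res}(a) over dyadic $\eta\ge1/\delta$ gives $\int'\min(\delta,2/|\Delta|)^2\lesssim\delta^{3/2}$ for each $q$. This bounds $X^+$, and also $X^-$, which has the adjoint form. For $e^{t\cL_0}f_u$ the modulus of the kernel depends only on $q+q'$. We may then integrate over $q$ as well, and Lemma~\ref{res}(b) gives $\delta^{5/4}$.

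In $X^\times$ a pair with total wave number $K$ becomes a pair with total $K'=K$ or $K+2\pi$. At fixed $K$ and $K'$, the vertex $\Gamma$ is a sum of two products of an incoming and an outgoing factor. A Fej\'er majorant, Schur's test and Lemma~\ref{res}(c) give
\[
\int_s^{s'}\Big|\int e^{i\tau E_K(q)}\phi(q)\Big|^2d\tau\lesssim\delta(\delta|K|)^{-1/4}\|\phi\|_2^2 .
\]
The vertex also carries the factor $E_K=O(|K|)$. By Cauchy--Schwarz, the norm is $\lesssim\ve|K|\delta(\delta|K|)^{-1/8}(\delta|K'|)^{-1/8}$. For $|K'|\ge|K|$ this is at most $\ve(\delta|K|)^{3/4}$, which covers $f_u$.

For $|K'|<|K|$, write $E_K=E_{K'}+(E_K-E_{K'})$. The first term is treated as before. The second integrates exactly in $\tau$ and leaves a kernel of size $O(\ve)$.
\end{proof}

We use Young's inequality~\cite{Young}. If $A$ and $B$ are H\"older continuous paths with exponents $a,b$ and constants $c_A,c_B$, and $a+b>1$, then
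\[
\Big\|\int_s^{s'}(A_\tau-A_s)\,dB_\tau\Big\|\lesssim c_Ac_B\,\delta^{a+b}
\]
for any bounded bilinear pairing. The idea of treating the interaction picture as a rough driver is taken from Gubinelli~\cite{Gub}. The interpolation below is in the spirit of Ref.~\cite{BG}. Stationarity supplies the a priori bound, as in Ref.~\cite{LS11}.

\begin{lemma}\label{sew}
For each fixed degree and $\delta\le t_*$, we have $\|(Y_{s'}-Y_s)F\|_{L^2}\lesssim\ve\delta^{3/4}\|F\|$. If moreover $\|X_{s,s'}F\|\lesssim\ve\delta^\nu$ on an interval of length at most $t_*$, with $\nu=5/8$ or $3/4$, then on that interval
\begin{equation}\label{step}
(Y_{s'}-Y_s)F=Y_sX_{s,s'}F+O(\ve^2\delta^{\nu+3/4}).
\end{equation}
\end{lemma}

\begin{proof}
Note that $\ve\delta^{3/4}=(\delta/t_*)^{3/4}$. Let $h_n$ be the best constant in the first bound for degree at most $n$. Equation~\eqref{duhamel} gives the crude estimate $h_n\le C_n\ve^{-1/3}$.

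Stationarity gives $\|Y_s\|\le C_n$. Taking the geometric mean of the two bounds, we find that on degree at most $n+2$,
\[
\|Y_{s'}-Y_s\|\le C_nh_{n+2}^{1/2}(\delta/t_*)^{3/8}.
\]
Since $3/8+3/4>1$, Young's inequality and Lemma~\ref{X}, applied to \eqref{duhamel}, give $h_n\le C_n(1+h_{n+2}^{1/2})$. Thus
\[
\ln(1+h_n)\le Cn^2+\tfrac12\ln(1+h_{n+2}).
\]
Iterate $j$ times and let $j\to\infty$. By the crude estimate, the last term $2^{-j}\ln(1+h_{n+2j})$ tends to zero. Hence $\ln(1+h_n)\le C\sum_j2^{-j}(n+2j)^2$, uniformly in $\ve$. One more use of Young's inequality gives \eqref{step}.
\end{proof}

From now on we write
\begin{equation}
\ell=(t/4)^{1/4},\qquad g=\frac{3\ve t}{2\ell}=\frac3{\sqrt2}\,\ve t^{3/4}.
\end{equation}

\begin{lemma}\label{corr}
Let $t\ge1$ and $g\le1$. Let $f$ be homogeneous of degree one or two with $\|f\|=1$, and put $F=e^{t\cL_0}f$. If $f$ and $F$ satisfy the hypothesis of \eqref{step} on $[0,t]$, then
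\begin{equation}\label{master}
\langle U_t\cW f,\cW f\rangle=(F,f)+\ve\int_0^t(\cL_\times e^{-s\cL_0}F,e^{-s\cL_0}f)\,ds-\int_0^t(dX_{0,s}F,X_{0,s}f)+O(\ve+\ve^2t+g\ve^2t^{2\nu}).
\end{equation}
\end{lemma}

\begin{proof}
Put $y(s)=Y_sF$ and $\tilde y(s)=Y_sf$. The left side is
\[
\langle y(t),\tilde y(0)\rangle=\langle y(0),\tilde y(0)\rangle+\int_0^t\langle\dot y(s),\tilde y(s)\rangle\,ds-\int_0^t\langle\dot y(s),\tilde y(s)-\tilde y(0)\rangle\,ds .
\]
In the first two terms both entries are evolved by the same $U_s$, so they are static averages. Lemma~\ref{wick} evaluates them with errors $O(\ve)$ and $O(\ve^2t)$.

By Lemma~\ref{sew}, the path $y(s)-\cW X_{0,s}F$ has $\nu$-H\"older constant $O(g\ve)$, and the same holds for $\tilde y(s)-\cW X_{0,s}f$. Since $2\nu>1$, Young's inequality lets us make both replacements in the last term. It then lets us replace $\langle\cW\cdot,\cW\cdot\rangle$ by $(\cdot,\cdot)$. The total cost is $O(g\ve^2t^{2\nu})$.
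\end{proof}

\section{Results}
\subsection{Ballistic scaling of the whole profile}
We first reduce the heat to $f_u$. The polynomial $\cW^{-1}(e_m-\langle e_m\rangle)$ is the site energy of the reference chain plus a quartic term of order $\ve$. In $\sum u_me_m$, the kinetic part has kernel $\check u(q+q')/4$, with $\check u$ here $2\pi$-periodic. The quadratic potential part has the same kernel times
\[
\frac{a_1\cos[(q+q')/2]+4a_2\cos(q/2)\cos(q'/2)}{\theta(q)\theta(q')} .
\]
This factor is $1+O(\kappa^2)$ for $q+q'=\kappa$, and $-1+O(\kappa^2)$ for $q+q'=\kappa+2\pi$. Therefore
\begin{equation}\label{reduce}
\sum_mu_m(e_m-\langle e_m\rangle)=\cW f_u+O\big((\kappa_0^2+\ve)\|u\|\big)\quad\text{in }L^2 .
\end{equation}
The harmonic correlation $(e^{t\cL_0}f_u,f_u)$ has Fourier transform $S(\kappa,t)=\frac12\int e^{itE_\kappa(q)}$.

We take $\kappa_0=t^{-1/5}$. For $\delta\le\min(t,t_*)$, Lemma~\ref{X} then gives the hypothesis of \eqref{step} with $\nu=5/8$, because
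\begin{equation}\label{small}
(\kappa_0\delta)^{3/4}\le t^{-1/40}\delta^{5/8}.
\end{equation}
For a Schwartz function $\psi$ and a length $L$ we have
\begin{equation}\label{pair}
\sum_m\psi(m/L)\,\rho_Q(m,t)=\int_{\mathbb R}\hat\psi(\xi)\,\hat\rho_Q(\xi/L,t)\,\frac{d\xi}{2\pi}.
\end{equation}
For $L=t$ or $L=\ell$, the range $|\xi|>\kappa_0L$ contributes less than any power of $1/t$.

\begin{theorem}\label{ball}
Let $t\to\infty$ with $\ve^{3/2}t\to0$. For every Schwartz function $\psi$,
\[
\sum_m\psi(m/t)\,\rho_Q(m,t)\to\int_0^{2\pi}\psi(v(q))\,\frac{dq}{2\pi},
\]
where $v$ is given by \eqref{vel}.
\end{theorem}

\begin{proof}
Apply \eqref{step} to $F=e^{t\cL_0}f_u$ on consecutive intervals of length at most $t_*$, and add the increments. This gives
\[
\|U_t\cW f_u-\cW e^{t\cL_0}f_u\|_{L^2}\lesssim(\ve t^{5/8}+\ve^{3/2}t)\|u\|=o(\|u\|).
\]
By \eqref{reduce}, $\hat\rho_Q-S\to0$ uniformly for $|\kappa|\le\kappa_0$. Finally $S(\xi/t,t)\to\frac12\int e^{i\xi v(q)}$, and \eqref{pair} applies.
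\end{proof}

\subsection{Crossover of the central peak}
The central peak has width $\ell$. Its harmonic shape is given by the Pearcey integral $\mathcal P(y)=\int e^{iky-ik^4/4}\,dk/2\pi$~\cite{GKMM}. To describe the correction, let $\sigma=(+,+,-,-)$ and take real $k_1,\dots,k_4$ with $\sum\sigma_jk_j=\xi$. Put
\[
\Omega=\tfrac14\sum_j\sigma_jk_j^4,\qquad\omega_j=\tfrac14\sigma_j\big[k_j^4-(k_j-\sigma_j\xi)^4\big],\qquad\mathcal A(s)=\sum_j\sigma_je^{-is\omega_j},
\]
and define
\begin{equation}\label{Phi}
\Phi(\xi)=\int_{\mathbb R^3}\frac{d^3k}{(2\pi)^3}\int_0^1ds\int_0^sds'\,\mathcal A(1-s)\,e^{-i(s-s')\Omega}\,\mathcal A(s').
\end{equation}
The symmetries $k\to-k$ and $\sigma\to-\sigma$ show that $\Phi$ is real and even.

\begin{theorem}\label{peak}
For every Schwartz function $\psi$ and $0\le g\le1$,
\begin{equation}\label{main}
\ell\sum_m\psi(m/\ell)\,\rho_Q(m,t)=\int\psi(y)|\mathcal P(y)|^2dy-g^2\int\hat\psi(\xi)\Phi(\xi)\frac{d\xi}{2\pi}+O(g^3)+o(1).
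\end{equation}
Here $o(1)\to0$ as $t\to\infty$, uniformly in $g$. The function $\Phi$ is bounded and does not vanish almost everywhere.
\end{theorem}

For $t\ll\ve^{-4/3}$ the peak thus has the harmonic profile $\ell^{-2}|\mathcal P(m/\ell)|^2$, with mean height proportional to $t^{-1/2}$. For a suitable $\psi$ and every small fixed $g>0$, it differs from that profile by a relative amount of order $g^2$, however small $\ve$ is. The exponent $4/3$ is therefore sharp.

\begin{proof}[Proof of \eqref{main}]
We use \eqref{master} with $f=f_u$ and $\nu=5/8$, and multiply by $\ell$. The errors in \eqref{reduce} and \eqref{master} become $O(g^3)+o(1)$, uniformly for $|\kappa|\le\kappa_0$. It remains to evaluate the three terms at $\kappa=\xi/\ell$.

\emph{Harmonic term.} For small $\kappa$, one of the first three derivatives of $E_\kappa/\kappa$ is bounded below near each point. Hence, for smooth $b$,
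\begin{equation}\label{third}
\Big|\int b(q)e^{isE_\kappa(q)}\Big|\lesssim|\kappa s|^{-1/3}.
\end{equation}
In particular $\ell|S|\lesssim|\xi|^{-1/3}$, which is locally integrable.

Fix $\xi\ne0$. By the first and second derivative tests, wave numbers farther than $R/\ell$ from the edges contribute $O(R^{-2}+\ell^{-1/2})$ to $\ell S$. On the rest we use \eqref{edge}, noting that $\ve t\ell^{-2}\to0$. Thus
\[
\ell S\to\int e^{-i[k^4-(k-\xi)^4]/4}\,\frac{dk}{2\pi},
\]
which is the Fourier transform of $|\mathcal P|^2$.

\emph{First-order term.} The integrand is a sum of two products of integrals of type \eqref{third}, at times $t-s$ and $s$. One amplitude contains $E_\kappa=O(\kappa)$. The term is therefore $O(\ve|\kappa t|^{1/3})$, and $\ell$ times this tends to zero.

\emph{Second-order term.} By \eqref{small} and Young's inequality, we may replace $X$ by $X^+$ at a cost $O(\ve^2t^{5/4-1/40})=o(1/\ell)$. The symmetric kernel of $\cL_+e^{s\cL_0}f_u$ is
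\[
\frac i4\,\check u(\kappa)\sum_{j=1}^4c_je^{isE_\kappa(q_j)},\qquad c_j=w(\kappa-q_j)\,\Gamma\big(q_j-\kappa,(q_i)_{i\ne j}\big),
\]
where $\sum q_i\equiv\kappa$ modulo $2\pi$. With $W=\sum w(q_i)$, the integral to be subtracted in \eqref{master} has Fourier transform
\begin{equation}\label{I}
I=\frac32\ve^2\int'\sum_{j,l}c_jc_l\int_0^tds\int_0^sds'\,e^{i(t-s)E_\kappa(q_j)+i(s-s')W+is'E_\kappa(q_l)} .
\end{equation}

The time integral is at most $t\min(t,2/|\Delta_l|)$, where $\Delta_l=W-E_\kappa(q_l)$ is the phase of one vertex. Lemma~\ref{res}(b) now gives three facts.
\begin{itemize}
\item $|I|\lesssim\ve^2t^{5/4}$, uniformly in $\kappa$.
\item The region $|\Delta_l|>M/t$ contributes $O(M^{-1/4}\ve^2t^{5/4})$.
\item For fixed $M$, the remaining region with some $q_i$ farther than $R/\ell$ from the edges contributes $[O(R^{-1/4})+o(1)]\ve^2t^{5/4}$.
\end{itemize}
So only $q_j=\sigma_j(\pi+k_j/\ell)$ with bounded $k_j$ matter. Resonance forces two signs of each kind, which leaves six equivalent patterns. For each of them
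\[
c_j\to-\sigma_j/2,\qquad tW\to-\Omega,\qquad tE_\kappa(q_j)\to-\omega_j .
\]
The prefactor in \eqref{I} becomes $\frac32\cdot6\cdot\frac14\,\ve^2t^2\ell^{-3}=g^2/\ell$. Hence $\ell I/g^2\to\Phi(\xi)$, boundedly in $\xi$. By Fatou's lemma, the same bounds show that the $k$ integral in \eqref{Phi} converges absolutely. Dominated convergence in \eqref{pair} proves \eqref{main}.
\end{proof}

\subsection{The correction does not vanish}
The terms of \eqref{Phi} have both signs, so the last claim of Theorem~\ref{peak} needs a proof. Replacing the final time $1$ in \eqref{Phi} by $\tau$ gives $\tau^{5/4}\Phi(\xi\tau^{1/4})$. Take its Laplace transform at $h>0$, and choose $\xi=h$:
\begin{equation}\label{J}
J(h):=(2\pi)^3h\int_0^\infty e^{-h\tau}\tau^{5/4}\Phi(h\tau^{1/4})\,d\tau=\frac1h\int\frac{\mathcal F^2}{\Lambda}\,d^3k ,
\end{equation}
where $\mathcal F=\sum_j\sigma_j(1+i\omega_j/h)^{-1}$ and $\Lambda=h+i\Omega$. We shall show that
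\begin{equation}\label{Jexp}
J(h)=J_0+J_1h^{1/4}+o(h^{1/4})\quad\text{as }h\to0,\qquad J_1>0 .
\end{equation}
Then $J$ is not identically zero, and $\Phi$ cannot vanish almost everywhere.

Put $k_j=x_j+\sigma_jh/4$, so that $x_1+x_2=x_3+x_4$. Write $x_3=x_1+a$, $x_4=x_1+b$ and $P=x_1+(a+b)/2$. For any smooth $\phi$,
\begin{equation}\label{dd}
\sum_j\sigma_j\phi(x_j)=\int_0^a\!\!\int_0^b\phi''(x_1+y+y')\,dy'\,dy .
\end{equation}
In particular
\[
\Omega_0:=\tfrac14\sum_j\sigma_jx_j^4=abQ,\qquad Q=3P^2+\tfrac14(a^2+b^2)\asymp|x|^2 .
\]
Now take $\phi(x)=(1+ix^3)^{-1}$, and define
\[
D=\Omega_0^{-1}\sum_j\sigma_j\phi(x_j),\qquad|x|_+=1+|x|,\qquad M=\sum_j|x_j|_+^{-3}.
\]
In \eqref{dd}, integrate explicitly in $y$ if $|a|>1$, and in $y'$ if $|b|>1$. This gives
\begin{equation}\label{D}
D=-\frac{6iP}{Q}+O(|x|^2)\quad(|x|\le1),\qquad|D|\lesssim\frac{M}{|a|_+|b|_+|x|^2}\quad(|x|\ge1).
\end{equation}
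It follows that $D^2|x|_+^3$, $DM$ and $D^2\Omega_0$ are all integrable.

We have $\omega_j/h=m_j^3+m_jh^2/4$ with $m_j=x_j-\sigma_jh/4$. Taylor expansion therefore gives
\[
\mathcal F=D\Omega_0+hR_h,\qquad\Omega=\Omega_0+hV_h ,
\]
where $R_h$ and $\partial_hR_h$ are $O(M)$, and $V_h$ and $\partial_hV_h$ are $O(|x|_+^3)$. Set $N=R_h+iD(1+iV_h)$, so that $\mathcal F=-iD\Lambda+hN$. Then
\[
\frac{\mathcal F^2}{\Lambda}=-iD^2\Omega_0+h\big[D^2(1+iV_h)-2iDR_h\big]+h^2\frac{N^2}{\Lambda}.
\]
The first term is odd under $(x_1,x_2)\leftrightarrow(x_3,x_4)$ and integrates to zero. The bracket integrates to $J_0+O(h)$ for a constant $J_0$. It remains to study $h\int N^2/\Lambda$.

By \eqref{D}, $N=6P/Q+O(1)$ for $|x|\le1$. For $|x|\ge1$ we have $|N|\lesssim\sum_j|x_j|_+^{-2}$, because $|x|\lesssim|x_j|_+|a|_+|b|_+$ for each $j$. The continuum form of Lemma~\ref{res}(a) gives $\int da\,db/|\Lambda|\lesssim h^{-1/2}$ at any fixed $x_j$.

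The region $|x|\ge1$ therefore contributes $O(h^{1/2})$. A shell $|x|\asymp d\le1$ contributes $O(h^{1/2}/d)$, so the shells with $d\ge Rh^{1/4}$ contribute $O(h^{1/4}/R)$ in total. On $|x|\le Rh^{1/4}$, rescale $x$ by $h^{1/4}$ and use dominated convergence. Letting $R\to\infty$ yields \eqref{Jexp} with
\[
J_1=\int\frac{(6P/Q)^2}{1+i\Omega_0}\,d^3x=\int\frac{(6P/Q)^2}{1+\Omega_0^2}\,d^3x>0 .
\]
The imaginary part drops out by the same exchange symmetry. This completes the proof of Theorem~\ref{peak}. \qed

\section{Discussion}
Reference~\cite{Xiong} relates the changes of the central peak to those of the momentum correlation. At weak nonlinearity we can identify which part of $\rho_p$ changes with the peak. Define
\[
B(k)=2\int_{\mathbb R^2}\frac{da\,db}{(2\pi)^2}\int_0^1(1-s)\,e^{isabQ}\,ds,\qquad Q=3\Big(k+\frac{a+b}2\Big)^2+\frac{a^2+b^2}4 .
\]

\begin{theorem}\label{mom}
(a) For $g\le1$, fixed $k$, $q=\pi+k/\ell$ and $t\to\infty$,
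\[
\hat\rho_p(q,t)=\operatorname{Re}\big\{e^{itw(q)}[1-g^2B(k)]\big\}+O(g^3)+o(1).
\]
With $\mathbf K(m)$ the complete elliptic integral of parameter $m$,
\[
\operatorname{Re}B(0)=\frac{\sqrt2}{3\pi^{3/2}}\big[\mathbf K(1/8)+\mathbf K(7/8)\big]\approx0.347 .
\]
(b) For $|q|\le\pi$ and all $t\ge0$,
\[
|\hat\rho_p(q,t)-\cos w(q)t|\lesssim|q|\,(\ve t^{3/4}+\ve^{4/3}t).
\]
\end{theorem}

\begin{proof}
Take $f=\sum u_mp_m$, which contains the branches $q$ and $q+2\pi$ with equal weight. On linear polynomials $\cL-\cL_0=\ve\cL_+$, and $\cL_+$ carries the factor $w(q)=O(|q|)$. Lemmas~\ref{X} and~\ref{sew} therefore hold with an extra factor $|q|$. Adding increments as in Theorem~\ref{ball} proves (b).

For (a) we use \eqref{master} with $\nu=3/4$. The first-order term vanishes. In the cross terms between the branches, the two vertex phases differ by $2w(q)\approx4$. One time integral is then bounded, so these terms are $O(\ve^2t)=o(1)$. The branch near $\pi$ gives one half of
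\[
6\ve^2w(q)^2e^{itw(q)}\int'\Gamma^2\int_0^t(t-s)\,e^{is\Delta}\,ds ,
\]
and the other branch gives the complex conjugate in the limit.

By Lemma~\ref{res}(a), the region $|\Delta|>M/t$ contributes $O(M^{-1/2}g^2)$. In the rest, triples with unequal velocities have measure $O(M/t)$ and are negligible. A resonant triple with equal velocities is either $(q',q',-q')$ or $(q',q',q')$. The first case forces $q'=\pi$. The second requires $3q'\equiv\pi$ modulo $2\pi$ and $3w(q')=2$. This is impossible, since then $|w(q')|$ is $\sqrt7/2$ or $2$ at $\ve=0$.

Near the edges, \eqref{Ameas} shows that $|P|>R\eta^{1/4}$ contributes $O(\eta^{1/2}/R)$. For smaller $P$, resonance forces $|A|\lesssim R\eta^{1/4}$. We may thus pass to the limit as in \eqref{I}. There are three sign patterns, $t\Delta\to abQ$, and the prefactor is $6\cdot4\cdot\frac1{16}\cdot3\,\ve^2t^2/\ell^2=2g^2$.

At $k=0$ the phase is $ab(a^2+\frac32ab+b^2)$. Use polar coordinates and the identity
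\[
\int_0^\infty\frac{dx}{\sqrt{x(x^2+2x\cos\vartheta+1)}}=2\,\mathbf K\big(\sin^2\tfrac\vartheta2\big)
\]
with $\cos\vartheta=\pm3/4$. This gives
\[
\int e^{isabQ}\,da\,db=\sqrt{\pi/s}\,\big[e^{i\pi/4}\mathbf K(1/8)+e^{-i\pi/4}\mathbf K(7/8)\big].
\]
Finally $\int_0^1(1-s)s^{-1/2}ds=4/3$.
\end{proof}

The envelope of the zone-boundary phonon thus begins to decay as $1-1.56\,\ve^2t^{3/2}$. This is not the linear onset of an exponential law with a kinetic rate. The sound peaks have width $t^{1/3}$ and are built from $|q|\lesssim t^{-1/3}$. For these wave numbers the bound in (b) tends to zero whenever $t\ll\ve^{-2}$. At weak nonlinearity, the central peak therefore changes together with the zone-boundary phonons, long before the sound peaks do.

The exponent has a simple heuristic origin. Near the edge, \eqref{edge} and \eqref{vertex} formally give a cubic Schr\"odinger equation with fourth-order dispersion and white noise data. That equation has been solved on the circle~\cite{OTW}. On a length $\ell$ its dispersive frequency is $\ell^{-4}$ and its nonlinear frequency is $\ve/\ell$. They balance at $\ell\sim\ve^{-1/3}$, which corresponds to $t\sim\ve^{-4/3}$. Our proofs do not use this equation.

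For the central peak, Theorem~\ref{peak} replaces a fixed critical nonlinearity by a crossover line $\beta\propto T^{-1}t^{-3/4}$. The simulations of Ref.~\cite{Xiong} have $T=0.5$ and reach $t=900$, where $g\approx174\beta$. The reported $\beta_c\simeq0.02$ then corresponds to $g\approx3.5$. This agrees with a crossover at $g$ of order one, although our expansion is not quantitative there.

\section{Conclusion}
We have determined when and how a weak nonlinearity first changes the central heat peak of the FPU-$\beta$ chain with NNN coupling $1/4$. The peak keeps its Pearcey shape for $t\ll(\beta T)^{-4/3}$. On that time scale it acquires the nonzero correction \eqref{Phi}, of relative size $(\beta T)^2t^{3/2}$. The ballistic profile and the sound peaks remain harmonic for parametrically longer times. This proves, at weak nonlinearity, the numerical observation of Ref.~\cite{Xiong} that the distortion starts at the center.

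The results concern averages over windows proportional to the width of the peak, and do not give the value at a single site. We have not determined whether the correction raises or lowers the top of the peak. The regime $g\gg1$, which includes the nonmonotonic decay exponent seen near $\beta=0.25$, remains open.

\end{document}
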